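\documentclass[11pt,leqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{procedure}{Procedure}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\underline{r}_n}
\newcommand{\pto}{\overset{p}{\to}}

\begin{document}
\title{Exact confidence sets for generative adversarial networks\\
and other minimax problems with arbitrary solution sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct confidence sets for the whole solution set of a stochastic minimax problem, such as a generative adversarial network. We assume nothing about the number of solutions, convexity, curvature, or the rate of convergence. A functional central limit theorem alone yields bootstrap confidence sets that are uniformly valid but possibly conservative. Our main result concerns objectives that are analytic in the parameters. We find the asymptotic distribution of the relevant criterion statistic in every such problem, however singular, and show that a bootstrap which estimates the rate of convergence draw by draw has asymptotically exact coverage. The only exception arises when the sample solutions, up to a superpolynomially small tolerance, already cover too often. Analyticity cannot be weakened to infinite differentiability: in a smooth problem with four solutions, the statistic has no limiting distribution and no method estimates its critical value consistently.

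\bigskip
\noindent\textbf{MSC2020 subject classifications:} Primary 62F25; secondary 62F40, 90C47, 68T07.
\end{abstract}

\section{Introduction}

A generative adversarial network (GAN; Goodfellow et al., 2014) consists of a generator $G(z,\gamma)$, which turns noise $Z$ into synthetic data, and a discriminator $D(x,\delta)$, which tries to tell synthetic data from real data $X$. The parameters solve
\begin{equation}\label{eq:problem}
\inf_{\gamma\in\Gamma}\sup_{\delta\in\Delta}f(\gamma,\delta),\qquad f(\gamma,\delta)=\E[F(Y,\gamma,\delta)],
\end{equation}
where $Y=(X,Z)$ and $F(Y,\gamma,\delta)=\ln D(X,\delta)+\ln(1-D(G(Z,\gamma),\delta))$. Other choices of $F$ give the general stochastic minimax problem. Neural networks are not identifiable, so the solution set $\Theta_0$ is rarely a single point. We seek a random set that contains all of $\Theta_0$ with a prescribed probability $1-\alpha$.

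Biau et al.\ (2020) proved asymptotic normality when the solution is unique. Meitz (2024), building on Chernozhukov et al.\ (2007) and Romano and Shaikh (2010), treated multiple solutions by subsampling a criterion function $\hat Q_n$. His Theorem 2 states a lower bound on the coverage under a fixed distribution. It assumes that $n^{1/2}T_n$ has a limiting distribution, where $T_n=\sup_{\Theta_0}\hat Q_n$, and the bound is $1-\alpha$ if this distribution is continuous at its $1-\alpha$ quantile. His sufficient condition for the limit to exist is that only finitely many $\gamma$ are optimal.

These conditions exclude typical GANs. If the noise is spherically symmetric, rotating the first layer of the generator produces a continuum of optimal $\gamma$. If the solutions differ only by a relabelling of hidden units, then $n^{1/2}T_n$ tends to zero and the bound is vacuous. Moreover, Meitz and Shapiro (2025) showed that the derivative formula for the minimax value that underlies the limit needs further hypotheses. They derived limits for the optimal value under convexity or uniqueness of Lagrange multipliers, and for the solutions when the optimal $\gamma$ is unique. Loh (2026) gives first-order limits and bootstrap tests for minimax values when the inner problem is concave. Neither paper constructs confidence sets for $\Theta_0$.

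We prove three results. The first two place no condition on the size or geometry of $\Theta_0$. First, a functional central limit theorem suffices for uniformly valid confidence sets, whether or not $T_n$ has a limiting distribution (Theorem 1). Second, suppose $F$ is analytic in the parameters, as it is for tanh, sigmoid, softplus, or GELU networks with bounded inputs. Then $T_n$ is asymptotically distributed as $An^{-\lambda/2}$, where both $A$ and the exponent $\lambda$ may be random (Theorem 2). A single bootstrap procedure estimates this distribution in all such problems and gives asymptotically exact coverage (Theorem 3). This is our main result. Third, no procedure can do the same for all infinitely differentiable $F$ (Theorem 4).

The procedure combines two known ideas. One is numerical differentiation along bootstrap draws (D\"umbgen, 1993; Hong and Li, 2018), which Chen and Fang (2019) use at second order. The other is estimation of an unknown rate by comparing resampling scales (Bertail et al., 1999; Armstrong, 2015). Those methods start from a limit theorem with a deterministic rate. Here the limit theorem has to be proved, and a deterministic rate need not exist. Analytic and semialgebraic geometry were brought to singular likelihood problems by Watanabe (2009) and Drton (2009). For confidence sets in irregular problems without an inner maximization, see also Chen et al.\ (2018) and Takatsu and Kuchibhotla (2025). Our main new tool is an invariance principle for $\ln T_n$ that holds at all polynomial scales (Lemma 6).

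Section 2 fixes the notation. Sections 3 and 4 present the two procedures, Section 5 gives counterexamples, and Section 6 concludes. The proofs are in Appendices A--C.

\section{The minimax problem}

Throughout, $Y_1,\dots,Y_n$ are IID copies of $Y$ with distribution $P$, the set $\Theta=\Gamma\times\Delta\subset\R^{d_\gamma}\times\R^{d_\delta}=\R^d$ is compact and non-empty, and $\alpha\in(0,1)$. The function $F(y,\theta)$ is measurable in $y$ and continuous in $\theta=(\gamma,\delta)$, and $f$ is continuous. The sample objective is $\hat f_n=n^{-1}\sum_iF(Y_i,\cdot)$.

We use the criterion function of Meitz (2024). For $g\in C(\Theta)$ let
\begin{gather*}
\varphi_g(\gamma)=\max_{\delta\in\Delta}g(\gamma,\delta),\qquad V(g)=\min_{\gamma\in\Gamma}\varphi_g(\gamma),\\
Q_g(\theta)=\max\{\varphi_g(\gamma)-g(\theta),\ \varphi_g(\gamma)-V(g)\}.
\end{gather*}
The function $Q_g$ is continuous and nonnegative, and its zeros are the minimax solutions for $g$. With $\|\cdot\|_\infty$ the supremum norm on $\Theta$,
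\begin{equation}\label{eq:lip}
\|Q_g-Q_{g'}\|_\infty\le2\|g-g'\|_\infty .
\end{equation}
Write $Q=Q_f$ and $\hat Q_n=Q_{\hat f_n}$, so that $\Theta_0=\{Q=0\}$. Our confidence sets are contour sets $\hat\Theta_n(r)=\{\hat Q_n\le r\}$. Such a set contains $\Theta_0$ exactly when $T_n\le r$, where
\[
T_n=\Phi(n^{-1/2}\G_n),\qquad \Phi(h)=\sup_{\Theta_0}Q_{f+h},\qquad \G_n=n^{1/2}(\hat f_n-f).
\]
Let $H_n$ denote the distribution function of $T_n$.

Both procedures use the multiplier bootstrap process
\[
\G_n^*=n^{-1/2}\sum_{i=1}^nN_i\,\bigl(F(Y_i,\cdot)-\hat f_n\bigr),
\]
where the $N_i$ are IID standard normal and independent of the data. Both also use the preliminary estimator $\hat S_n=\hat\Theta_n(n^{-1/3})$. If $\|\G_n\|_\infty=O_p(1)$, then by \eqref{eq:lip}, with probability tending to one,
\begin{equation}\label{eq:incl}
\{Q\le\tfrac12n^{-1/3}\}\subseteq\hat S_n\subseteq\{Q\le2n^{-1/3}\}.
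\end{equation}

We call the problem \emph{degenerate} if $F(Y,\theta)=F(Y,\theta')$ almost surely for all $\theta,\theta'\in\Theta_0$, and \emph{nondegenerate} otherwise. A problem with a unique solution is degenerate. So is a GAN whose optimal discriminators all equal $1/2$.

\section{Uniformly valid confidence sets}

To obtain valid confidence sets we need not differentiate $\Phi$. It is enough to compare it with the range $R_S(h)=\sup_Sh-\inf_Sh$.

\begin{lem}\label{lem:range}
If $h\in C(\Theta)$ and $S=\{Q\le2\|h\|_\infty\}$, then $\frac12R_{\Theta_0}(h)\le\Phi(h)\le R_S(h)$.
\end{lem}

\begin{procedure}
Fix $\eta\ge0$. Let $\hat c_n$ be the $1-\alpha$ quantile of $R_{\hat S_n}(\G_n^*)$ given the data. Report $\mathrm{CS}_n^{(1)}=\hat\Theta_n(n^{-1/2}\max\{\hat c_n,\eta\})$.
\end{procedure}

A bootstrapped range also appears in the model confidence set of Hansen et al.\ (2011), and the constant $\eta$ plays the role of the uniformity factor of Andrews and Shi (2013). Let $\mathcal P$ be a class of distributions of $Y$.

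\begin{assumption}
Every sequence $(n_j,P_j)$ with $n_j\to\infty$ and $P_j\in\mathcal P$ has a subsequence along which $\G_n$ converges weakly in $C(\Theta)$ to a centered Gaussian process $\G$, and the conditional law of $\G_n^*$ converges weakly in probability to the same limit.
\end{assumption}

For a single distribution this is the Donsker property, since the convergence of $\G_n^*$ then follows from that of $\G_n$ (van der Vaart and Wellner, 1996, Thm 2.9.6). For a general class it holds if $F(y,\cdot)$ is bounded by $M(y)$ and $M(y)$-Lipschitz, with $M(Y)^2$ uniformly integrable over $\mathcal P$ (see Appendix A). This covers ReLU networks and Gaussian noise.

\begin{thm}
Suppose Assumption 1 holds.
\begin{enumerate}
\item[(a)] For every $\eta>0$,
$\ \liminf_{n\to\infty}\inf_{P\in\mathcal P}\Prob_P[\Theta_0\subseteq\mathrm{CS}_n^{(1)}]\ge1-\alpha$.
\item[(b)] Fix a nondegenerate $P\in\mathcal P$, and let $c$ be the $1-\alpha$ quantile of $R_{\Theta_0}(\G)$. Then $\hat c_n\pto c>0$, and the asymptotic coverage is at least $1-\alpha$ also for $\eta=0$. All limit points of the $1-\alpha$ quantile of $n^{1/2}T_n$ lie in $[c/2,c]$.
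\item[(c)] Suppose in (b) that $F(Y,\gamma,\delta)=F(Y,\gamma,\delta')$ almost surely whenever $(\gamma,\delta)$ and $(\gamma,\delta')$ belong to $\Theta_0$. Then the coverage converges to $1-\alpha$ for every $\eta\le c$.
\end{enumerate}
\end{thm}

Part (a) gives the coverage sought by Meitz (2024), and gives it uniformly. It dispenses with his conditions on the limiting distribution, its continuity, the number of solutions, and the variance of $F$. The condition in (c) says that each optimal generator has only one optimal discriminator function. Outside this case Procedure 1 can be conservative, and in degenerate problems its threshold $\eta n^{-1/2}$ is of larger order than $T_n$.

\section{Exact confidence sets}

We now fix $P$. Recall that a set is semialgebraic if it is described by a finite Boolean combination of polynomial inequalities. Boxes, balls, and finite sets are examples.

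\begin{assumption}
The sets $\Gamma$ and $\Delta$ are semialgebraic. There are a compact box $K\supseteq\Theta$ with non-empty interior and an open set $U\subseteq\mathbb C^d$ containing $K$ such that $F$ has an extension that is measurable in $y$, holomorphic in $\theta\in U$, real for $\theta\in K$, and satisfies $\E[\sup_{\theta\in U}|F(Y,\theta)|^4]<\infty$.
\end{assumption}

The condition on $F$ holds whenever $Y$ takes values in a compact set $\mathcal Y$ and $F$ is real analytic near $\mathcal Y\times K$. The distribution of $Y$ on $\mathcal Y$ is then arbitrary. The solution set may have any dimension, be singular, and meet the boundary of $\Theta$.

Under Assumption 2 the limit $\G$ of $\G_n$ has analytic paths. For each path one of two things happens (see Appendix B). Either $\Phi(t\G)=0$ for all small $t>0$, in which case we put $\lambda=\infty$ and $A=0$, or
\[
\Phi(t\G)=At^{\lambda}(1+o(1))\qquad\text{as }t\downarrow0,
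\]
with $A>0$ and a rational $\lambda\ge1$. Define
\[
H_n^\circ(r)=\Prob[An^{-\lambda/2}\le r],\qquad \pi_0=\Prob[\lambda=\infty],\qquad \rn=n^{-\ln n}.
\]

\begin{thm}
Suppose Assumption 2 holds.
\begin{enumerate}
\item[(a)] The distribution of $(\lambda,A)$ has no atom with $\lambda<\infty$.
\item[(b)] $\sup_{r\ge\rn}|H_n(r)-H_n^\circ(r)|\to0$. In particular, $\Prob[\Theta_0\subseteq\hat\Theta_n(\rn)]\to\pi_0$.
\item[(c)] We have $\pi_0=0$ if the problem is nondegenerate. We also have $\pi_0=0$ if, for some $(\gamma_0,\delta_0)\in\Theta_0$ with $\delta_0$ interior to $\Delta$, the vector $\partial F(Y,\gamma_0,\delta_0)/\partial\delta$ is not almost surely zero.
\end{enumerate}
\end{thm}

Part (b) implies that $n^{1/2}T_n$ converges in distribution to $A\,1(\lambda=1)$. Thus Assumption 3 of Meitz (2024) holds in every analytic problem, with no finiteness condition. Part (b) also describes $T_n$ when this limit is zero.

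The exponent can indeed be random. Let $\Delta$ be a point, $\Gamma=[0,1]^2$, $Y$ standard normal, and $F=\gamma_1^2-y\gamma_1+\gamma_2^4+y\gamma_2$. For a small sample mean $\bar Y$, the statistic $T_n$ equals $\bar Y^2/4$ if $\bar Y>0$ and $3|\bar Y/4|^{4/3}$ if $\bar Y<0$. We therefore estimate the exponent separately for each bootstrap draw. We do so at a scale $t_n$ at which the errors in $\hat f_n$ and $\hat S_n$ are negligible, and then extrapolate to the scale $n^{-1/2}$.

\begin{procedure}
Let $t_n=\exp(-(\ln n)^{1/2})$ and $\zeta_n=\exp(-(\ln n)^{3/4})$. For each draw of $\G_n^*$ compute
\[
y_j=\sup_{\hat S_n}Q_{\hat f_n+jt_n\G_n^*},\qquad j=1,2.
\]
If $\min\{y_1,y_2\}\le\zeta_n$, set $T_n^*=0$. Otherwise set
\[
\lambda^*=\log_2(y_2/y_1),\qquad T_n^*=y_1\,(n^{1/2}t_n)^{-\lambda^*}.
\]
Let $\hat r_n$ be the larger of $\rn$ and the $1-\alpha$ quantile of $T_n^*$ given the data. Report $\mathrm{CS}_n^{(2)}=\hat\Theta_n(\hat r_n)$.
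\end{procedure}

\begin{thm}
Suppose Assumption 2 holds. Then
\[
\lim_{n\to\infty}\Prob[\Theta_0\subseteq\mathrm{CS}_n^{(2)}]=\max\{1-\alpha,\pi_0\}
\qquad\text{and}\qquad
H_n(\hat r_n)\pto\max\{1-\alpha,\pi_0\}.
\]
In particular, the coverage converges to $1-\alpha$ under either condition of Theorem 2(c).
\end{thm}

Exact coverage by itself could be obtained by tossing a coin between $\Theta$ and the empty set. The second limit excludes such devices, because it says that $\hat r_n$ tracks the infeasible quantile of $T_n$. The term $\pi_0$ cannot be avoided: by Theorem 2(b), every contour set with a threshold of at least $n^{-\ln n}$ has asymptotic coverage at least $\pi_0$.

For GANs the second condition of Theorem 2(c) is very mild. Suppose $X$ and $Z$ are independent and $D$ is the logistic function of $w^\top\phi(x)+b$, where $\phi$ is the last hidden layer. With $X'=G(Z,\gamma)$,
\[
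\frac{\partial F}{\partial b}=1-D(X)-D(X'),\qquad
\frac{\partial F}{\partial w}=(1-D(X))\phi(X)-D(X')\phi(X').
\]
By independence, both vanish almost surely only if $\phi(X)$ is almost surely constant. Hence the coverage is exact as soon as one solution has an interior $\delta_0$ and a last hidden layer that is not constant on the data. It does not matter whether the generator can reproduce the distribution of $X$.

\section{Counterexamples}

Our first example shows that smoothness cannot replace analyticity.

\begin{thm}
There are a compact semialgebraic set $\Theta\subset\R^2$, a $C^\infty$ function $F$ on $\R^3\times\R^2$, and a class $\mathcal P$ of distributions on $[-3,3]^3$ with the following properties. For each $P\in\mathcal P$ the problem is nondegenerate and has four solutions, and $\inf_\Theta\operatorname{Var}[F(Y,\theta)]>0$. Moreover:
\begin{enumerate}
\item[(a)] For some $P\in\mathcal P$, the statistic $n^{1/2}T_n$ converges in distribution to $R_{\Theta_0}(\G)$ along one subsequence and to a different limit along another.
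\item[(b)] For every $\alpha\in(0,1)$, there is no sequence of statistics $\hat r_n$, randomized or not, such that $H_n(\hat r_n)\pto1-\alpha$ for each $P\in\mathcal P$.
\end{enumerate}
\end{thm}

Part (b) rules out even pointwise consistency. Part (a) shows that the critical value $c$ of Theorem 1 cannot be lowered in general. It also shows that Lemma 1 of Meitz (2024), in its general minimax form, fails without a further hypothesis.

Theorem 2 of that paper needs a correction as well, and we have not relied on it. Its proof uses monotonicity of the subsampling quantile in the index set, which fails because the subsample statistics are centered. To see the effect, let $\Delta$ be a point, $\Gamma=\{-1,0,1\}$, $Y$ standard normal in $\R^2$, and $F=1-\gamma^2+\gamma y_1+y_2$. Write $\bar Y$ for the sample mean of the first coordinate. Then $\Theta_0=\{-1,1\}$, and for $|\bar Y|\le1$ we have $T_n=2|\bar Y|$ and $\sup_\Theta\hat Q_n=1+|\bar Y|$. The first critical value of that paper's procedure therefore converges to the $1-\alpha$ quantile $z$ of $|N|$, with $N$ standard normal. If $n^{1/2}T_n$ exceeds this critical value, the procedure stops at a single point. The limiting coverage is thus at most $\Prob[2|N|\le z]$, which is about $0.67$ for $\alpha=0.05$.

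Finally, the conclusion of Theorem 3 cannot be combined with uniform validity. Let $\Gamma=[0,1]$, let $\Delta$ be the unit simplex in $\R^J$ with $J\ge2$ and $2^{-J}<\alpha$, and let $F=\gamma^2-2\gamma\,\delta^\top y$ with $Y\sim N(\mu,I)$. At $\mu=0$ we have $T_n=(\min_j\bar Y_j)_+^2$ for small $\bar Y$. Hence $\pi_0=1-2^{-J}>1-\alpha$, and $H_n(\hat r_n)\pto\pi_0$ forces $n\hat r_n\pto0$. By contiguity, $n\hat r_n\pto0$ also at $\mu=n^{-1/2}(1,\dots,1)$. There $\Theta_0=\{n^{-1/2}\}\times\Delta$ and $nT_n\ge2n^{1/2}(\max_j\bar Y_j-\min_j\bar Y_j)$, so the coverage tends to zero. Loh (2026) finds a similar conflict for tests about the minimax value.

\section{Conclusion}

Confidence sets for minimax solutions require no assumption on the solution set. A functional central limit theorem gives uniformly valid sets, analyticity gives exact sets at whatever rate the problem has, and smoothness alone does not allow the critical value to be estimated.

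The results are asymptotic with $d$ fixed, and the tuning sequences in Procedure 2 were chosen for the proof. We have not studied finite-sample performance. ReLU networks, and most networks with unbounded noise, fall outside Assumption 2. For them we obtain validity in general, but exactness only under Theorem 1(c).

\appendix
\section*{Appendix A: Proofs of Lemma 1 and Theorem 1}

\begin{proof}[Proof of Lemma 1]
Let $g=f+h$ and $\theta_0=(\gamma_0,\delta_0)\in\Theta_0$. Choose $\theta_1=(\gamma_0,\delta_1)$ with $\delta_1$ maximizing $g(\gamma_0,\cdot)$. Choose $\theta_2=(\gamma_2,\delta_2)$ with $\gamma_2$ minimizing $\varphi_g$ and $\delta_2$ maximizing $f(\gamma_2,\cdot)$. Then $f(\theta_1)=V(f)-Q(\theta_1)$, while $f(\theta_j)=V(f)+Q(\theta_j)$ for $j=0,2$. Since $V(g)\ge g(\theta_2)$,
\[
0\le Q_g(\theta_0)\le\max_{j=0,2}\{h(\theta_1)-h(\theta_j)-Q(\theta_1)-Q(\theta_j)\}.
\]
For the maximizing $j$, both $\theta_1$ and $\theta_j$ must lie in $S$. This gives the upper bound.

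Write $\Phi=\max\{\Phi_1,\Phi_2\}$ with $\Phi_1(h)=\sup_{\Theta_0}(\varphi_g-g)$ and $\Phi_2(h)=\sup_{\Theta_0}\varphi_g-V(g)$. For $\theta,\theta'\in\Theta_0$ we have $h(\theta)-h(\theta')=g(\theta)-g(\theta')\le\varphi_g(\gamma)-V(g)+\varphi_g(\gamma')-g(\theta')$. Hence
\begin{equation}\label{eq:lower}
R_{\Theta_0}(h)\le\Phi_1(h)+\Phi_2(h),
\end{equation}
which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem 1]
A continuous seminorm of a centered Gaussian element of $C(\Theta)$ is either zero almost surely or has a continuous distribution function that is strictly increasing on $[0,\infty)$ (see Davydov et al., 1998, Sec 11). This applies to $R_S(\G)$. Also, $(S,h)\mapsto R_S(h)$ is continuous when compact sets carry the Hausdorff metric.

(a) Take a sequence $(n,P_n)$ along which the lower limit is attained. Pass to a subsequence as in Assumption 1 along which the compact sets $S_n=\{Q\le\frac12n^{-1/3}\}$, computed under $P_n$, converge to some $S$. By Lemma 1 and \eqref{eq:incl}, with probability tending to one, $n^{1/2}T_n\le R_{S_n}(\G_n)$ and $\hat c_n$ is at least the conditional $1-\alpha$ quantile of $R_{S_n}(\G_n^*)$. Both ranges converge in distribution to $R_S(\G)$. If $R_S(\G)=0$ almost surely, the coverage tends to one because $\eta>0$. Otherwise the conditional quantile converges to that of $R_S(\G)$, and the limiting coverage is at least $1-\alpha$.

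(b) For fixed $P$, both outer sets in \eqref{eq:incl} decrease to $\Theta_0$, and $R_{\Theta_0}(\G)$ is not almost surely zero. Hence $\hat c_n\pto c>0$, and the argument in (a) does not use $\eta$. The last claim follows from Lemma 1.

(c) The quantity $\Phi_1(h)$ is the maximum of $(f+h)(\gamma,\delta')-(f+h)(\gamma,\delta)$ over the compact set $\Theta_0\times\Delta$. By the delta method for maxima (Shapiro, 1991), $n^{1/2}\Phi_1(n^{-1/2}\G_n)$ converges in distribution to the maximum of $\G(\gamma,\delta')-\G(\gamma,\delta)$ over $(\gamma,\delta),(\gamma,\delta')\in\Theta_0$. This maximum is zero by hypothesis. By \eqref{eq:lower} and Lemma 1, $n^{1/2}T_n$ converges in distribution to $R_{\Theta_0}(\G)$, and the claim follows from (b).
\end{proof}

We also verify the sufficient condition stated after Assumption 1. Given the data, $\G_n^*$ and the symmetrized version of $\G_n$ are sub-Gaussian for the metric $(n^{-1}\sum_iM(Y_i)^2)^{1/2}|\theta-\theta'|$. Dudley's entropy bound therefore gives tightness uniformly over $\mathcal P$. The covariance functions of $F(Y,\cdot)$ are bounded and equicontinuous, so they converge along a subsequence. Uniform integrability gives Lindeberg's condition and the law of large numbers for the sample covariances. The finite-dimensional distributions of both processes thus converge to the same Gaussian limit.

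\section*{Appendix B: Proofs of Theorems 2 and 3}

The difficulty is that $T_n$ may be far smaller than the error of any Gaussian approximation to $\hat f_n-f$. We show that the approximation nevertheless changes $T_n$ only by a factor close to one. Assumption 2 is in force and $n$ is large. The positive constants $C$ and $c$ depend only on $F$, $\Theta$, and $P$, and may change from line to line. We write $\ell=\ln n$.

\subsection*{B.1 Preliminaries}

We use four known results.
\begin{enumerate}
\item[(F1)] (Bierstone and Milman, 1988; van den Dries and Miller, 1996.) Sets and functions defined by first-order formulas from polynomials and from analytic functions restricted to compact boxes are globally subanalytic. A bounded function of this kind on $(0,1]$ equals, near zero, a convergent power series in $t^{1/q}$ for some integer $q$. If $u,v$ are continuous functions of this kind on a compact set and $\{u=0\}\subseteq\{v=0\}$, then $|v|\le C|u|^c$. Semialgebraic families of non-empty sets have semialgebraic selections, and semialgebraic maps are differentiable almost everywhere.

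\item[(F2)] Consider a first-order formula with a fixed number of quantified variables, a fixed number of polynomials of total degree at most $q$, and any number of free variables $z$. There is a nonzero polynomial $p(z)$ of degree at most $(2q)^C$ such that the truth value is locally constant on $\{p\ne0\}$. The constant depends only on the two fixed numbers. This follows from the projection step of cylindrical algebraic decomposition (Basu et al., 2006, Sec 5.1). That step eliminates one variable and replaces $s$ polynomials of degree at most $q$ by at most $(2sq)^C$ polynomials of degree at most $2q^2$. Apply it once for each quantified variable and multiply the nonzero polynomials that remain.

\item[(F3)] (Gunning and Rossi, 1965, Secs II.B and II.D.) The ring of germs of holomorphic functions at $x\in\mathbb C^q$ is Noetherian. If $u_1,\dots,u_J$ are holomorphic on an open set $W\ni x$, there are a neighborhood $W'$ of $x$ and a constant $C$ with the following property. Every bounded holomorphic $u$ on $W$ whose germ lies in the ideal generated by the $u_j$ equals $\sum_jb_ju_j$ on $W'$, with $|b_j|\le C\sup_W|u|$.

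\item[(F4)] (Zhai, 2018, Thm 1.1.) Let $x_1,\dots,x_n$ be IID centered vectors in $\R^k$ with $|x_i|\le\beta$. Then $n^{-1/2}\sum_ix_i$ can be coupled with a centered Gaussian vector of the same covariance at $L^2$ distance at most $5k^{1/2}\beta(1+\ln n)n^{-1/2}$.
\end{enumerate}

Choose bounded convex open sets $U_0,U_1$ with $K\subset U_0\subset\overline{U_0}\subset U_1\subseteq U$. Let $\mathcal H$, with norm $\|\cdot\|$, be the real Hilbert space of square integrable holomorphic functions on $U_0$ that are real on $K$. On compact subsets of $U_0$, a function $h\in\mathcal H$ and its gradient are bounded by $C\|h\|$. The random element $\xi=F(Y,\cdot)$ of $\mathcal H$ has mean $f$ and a finite fourth moment. Let $\Sigma$ be its covariance operator and $\mathcal E$ the closure of the range of $\Sigma$. Then $\xi-f$, $\G_n$, $\G_n^*$, and $\G\sim N(0,\Sigma)$ lie in $\mathcal E$ almost surely.

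Given the data, $\G_n^*$ is centered Gaussian with the sample covariance operator $\hat\Sigma_n$. In the trace norm,
\begin{equation}\label{eq:trace}
\|\hat\Sigma_n-\Sigma\|_1=O_p(n^{-1/2}).
\end{equation}
Indeed, the fourth moment gives this rate in the Hilbert--Schmidt norm on the analogous space over $U_1$. The restriction map from that space to $\mathcal H$ is Hilbert--Schmidt, because point evaluations are uniformly bounded on $U_0$. Conjugating by this map gives \eqref{eq:trace}.

Fix $h\in\mathcal H$. The function $t\mapsto\Phi(th)$ is globally subanalytic and lies between $0$ and $2t\|h\|_\infty$. By (F1) it either vanishes near zero or satisfies
\begin{equation}\label{eq:puiseux}
\Phi(th)=A(h)\,t^{\lambda(h)}\bigl(1+O(t^{c(h)})\bigr),\qquad A(h)>0,\quad c(h)>0,\quad\lambda(h)\in\mathbb Q\cap[1,\infty).
\end{equation}
The functions $A$ and $\lambda$ are measurable, being pointwise limits of measurable functions.

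By (F1), $\operatorname{dist}(\theta,\Theta_0)\le CQ(\theta)^c$. Also, $Q_{f+h}$ is Lipschitz on $\Theta$ with constant $C(1+\|h\|)$. Together with \eqref{eq:lip}, this shows that if $\Theta_0\subseteq S\subseteq\{Q\le s\}$ and $g\in C(\Theta)$, then
\begin{equation}\label{eq:stab}
\Bigl|\sup_SQ_{g+h}-\Phi(h)\Bigr|\le2\|g-f\|_\infty+Cs^c(1+\|h\|).
\end{equation}

Let $\Pi h$ be the Chebyshev expansion of $h$ on $K$, truncated at degree $\lceil\ell^3\rceil$ in each variable. We identify such polynomials with their coefficient vectors $v\in\R^k$, where $k=(\lceil\ell^3\rceil+1)^d$. Chebyshev polynomials are bounded by one and the coefficients of $h$ decay geometrically, so
\[
\|v\|_\infty\le k^{1/2}|v|,\qquad|\Pi h|\le C\|h\|,\qquad\|h-\Pi h\|_\infty\le Ce^{-c\ell^3}\|h\|.
\]
Define $\tilde S=\{Q_{\Pi f}\le2\|f-\Pi f\|_\infty\}$ and $\tilde\Phi(v)=\sup_{\tilde S}Q_{\Pi f+v}$. By \eqref{eq:lip} and \eqref{eq:stab},
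\begin{equation}\label{eq:poly}
|\tilde\Phi(\Pi h)-\Phi(h)|\le Ce^{-c\ell^3}(1+\|h\|).
\end{equation}
The statement $Q_g(\gamma,\delta)\le r$ means that for all $\delta'\in\Delta$ and $\gamma''\in\Gamma$ there is a $\delta''\in\Delta$ with $g(\gamma,\delta')-g(\gamma,\delta)\le r$ and $g(\gamma,\delta')-g(\gamma'',\delta'')\le r$. Hence $\tilde\Phi$ is semialgebraic, and (F2) gives the following property.
\begin{enumerate}
\item[(P)] For every affine map $z\mapsto v(z)$ from a Euclidean space to $\R^k$ and every $r$, the boundary of $\{z:\tilde\Phi(v(z))\le r\}$ lies in the zero set of a nonzero polynomial of degree at most $\ell^C$.
\end{enumerate}

We measure errors on a logarithmic scale. Let $L(x)=\ell^2\ln\min\{1,\max\{x,\rn^2\}\}$. This function has range $[-2\ell^4,0]$ and Lipschitz constant $\ell^2e^{2\ell^2}$. Given a deterministic $t\in(0,\frac12]$, which may depend on $n$, put
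\[
\Lambda(h)=\bigl(L(\Phi(th)),L(\Phi(2th))\bigr),\qquad
\tilde\Lambda(v)=\bigl(L(\tilde\Phi(tv)),L(\tilde\Phi(2tv))\bigr).
\]
By \eqref{eq:poly},
\begin{equation}\label{eq:polylog}
|\tilde\Lambda(\Pi h)-\Lambda(h)|\le n^{-1}(1+\|h\|).
\end{equation}
For random elements $h,h'$ of $\mathcal H$, let $d_\Lambda(h,h')$ be the bounded Lipschitz distance between the laws of $\Lambda(h)$ and $\Lambda(h')$.

\subsection*{B.2 Perturbations of a Gaussian process}

Let $m=d_\gamma+2$. Let $\mathcal N$ be the set of functionals $\nu(h)=\sum_{i=1}^ma_ih(\theta_i)$ with $a_i\in[-1,1]$ and $\theta_i\in\Theta$. We first show that the derivatives of $\tilde\Phi$ are of this form, and then that finitely many directions control all such functionals.

\begin{lem}\label{lem:grad}
Let $v_0,\dots,v_q\in\R^k$ and $u(z)=\tilde\Phi(v_0+\sum_jz_jv_j)$. For almost every $z\in\R^q$ there is a $\nu\in\mathcal N$ with $\partial_ju(z)=\nu(v_j)$ for $j=1,\dots,q$.
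\end{lem}

\begin{proof}
Let $g_z=\Pi f+v_0+\sum_jz_jv_j$. Then $u=\max\{u_1,u_2-u_3\}$. Here $u_1$ and $u_2$ are the maxima of $g_z(\gamma,\delta')-g_z(\gamma,\delta)$ and of $g_z(\gamma,\delta')$ over $(\gamma,\delta)\in\tilde S$ and $\delta'\in\Delta$, and $u_3(z)=V(g_z)$. Let $\gamma(z)$ be a semialgebraic choice of a minimizer of $\varphi_{g_z}$. At almost every $z$, the maps $u$, $u_1$, $u_2$, $u_3$, and $\gamma(\cdot)$ are all differentiable. Fix such a $z$.

A differentiable maximum of differentiable functions has the gradient of any function that attains it. So $\nabla u$ equals $\nabla u_1$ or $\nabla u_2-\nabla u_3$, where $\nabla u_1$ is a difference of two evaluations of $(v_j)_{j\ge1}$ and $\nabla u_2$ is a single evaluation. It remains to show that $\nabla u_3$ is a convex combination of $d_\gamma+1$ evaluations.

Let $\Delta^*$ be the set of maximizers of $g_z(\gamma(z),\cdot)$, and let $x_\delta=(v_j(\gamma(z),\delta))_{j\ge1}$. The convex function $z'\mapsto\max_\delta g_{z'}(\gamma(z),\delta)$ lies above $u_3$ and touches it at $z$. Hence $\nabla u_3(z)$ belongs to its subdifferential, which is the convex hull of $\{x_\delta:\delta\in\Delta^*\}$. For $\delta\in\Delta^*$, the function $z'\mapsto g_{z'}(\gamma(z'),\delta)$ lies below $u_3$ and touches it at $z$. Hence
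\[
\nabla u_3(z)=x_\delta+(\partial\gamma(z)/\partial z)^\top\nabla_\gamma g_z(\gamma(z),\delta).
\]
These $x_\delta$ therefore lie in an affine space of dimension at most $d_\gamma$, and Carath\'eodory's theorem completes the proof.
\end{proof}

\begin{lem}\label{lem:noether}
There are constants $J$, $C$, and $\epsilon_0>0$ with the following property. Let $\G'$ be a centered Gaussian element of $\mathcal E$ whose covariance satisfies $\|\Sigma'-\Sigma\|_1\le\epsilon_0$. Then $\G'=\sum_{j=1}^JN_je_j+\G''$, where the $N_j$ are IID standard normal and independent of $\G''$, the $e_j\in\mathcal E$ are deterministic with $\|e_j\|\le C$, and
\begin{equation}\label{eq:noether}
|\nu(h)|\le C\|h\|\sum_{j=1}^J|\nu(e_j)|\qquad\text{for all }h\in\mathcal E,\ \nu\in\mathcal N.
\end{equation}
\end{lem}

\begin{proof}
Parameterize $\mathcal N$ by the compact set $[-1,1]^m\times\Theta^m$. For $h\in\mathcal H$, the function $\nu\mapsto\nu(h)$ is holomorphic and bounded by $C\|h\|$ on a fixed complex neighborhood of this set. At a given point, consider the ideal generated by the germs of these functions with $h$ in the range of $\Sigma$. By (F3), finitely many of them generate it, and \eqref{eq:noether} holds near that point for all $h$ in the range of $\Sigma$. A finite cover gives \eqref{eq:noether} on all of $\mathcal N$, and continuity extends it to $h\in\mathcal E$. After passing to a basis of the span of the generators, we may take them to be $e_j^0=\Sigma w_j$ with $\langle w_i,\Sigma w_j\rangle=1(i=j)$.

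Orthonormalize the $w_j$ for the form $\langle\cdot,\Sigma'\cdot\rangle$ to obtain $w_j'$. Put $e_j=\Sigma'w_j'$ and $N_j=\langle w_j',\G'\rangle$. Then $\G''=\G'-\sum_jN_je_j$ is uncorrelated with the $N_j$ and hence independent of them. If $\epsilon_0$ is small, then $\sum_j\|e_j-e_j^0\|\le1/(2C)$. Applying the inequality already proved to $h=e_j-e_j^0\in\mathcal E$ gives $\sum_j|\nu(e_j^0)|\le2\sum_j|\nu(e_j)|$, and \eqref{eq:noether} follows.
\end{proof}

\begin{lem}\label{lem:gauss}
For $\G'$ as in Lemma \ref{lem:noether} and every $b\in\mathcal E$,
\[
d_\Lambda(\G'+b,\G)\le\ell^C\bigl(\|b\|+\|\Sigma'-\Sigma\|_1^{1/2}+n^{-1}\bigr).
\]
\end{lem}

\begin{proof}
Condition on $\G''$, and let $u(z,s)$ be either coordinate of $\tilde\Lambda(\Pi(\G''+\sum_jz_je_j+sb))$. This function is Lipschitz. By Lemma \ref{lem:grad} and the chain rule, at almost every point there are a $\nu\in\mathcal N$ and a $\kappa\in[0,\ell^2e^{2\ell^2}]$ with $\partial_su=\kappa\nu(\Pi b)$ and $\partial_ju=\kappa\nu(\Pi e_j)$. Since $\kappa|\nu(h-\Pi h)|\le\|h\|$, inequality \eqref{eq:noether} gives
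\[
|\partial_su|\le C\|b\|\Bigl(1+\sum_{j=1}^J|\partial_ju|\Bigr)\qquad\text{almost everywhere.}
\]
By (P), each sublevel set of the restriction of $u$ to a line has at most $\ell^C$ boundary points. The values of $u$ lie in an interval of length $2\ell^4$, so the coarea formula gives $\int|\partial_ju|\,dz_j\le\ell^C$ on every line. The normal density is less than one. Integrating the last display over $s\in[0,1]$ and over a standard normal $z$, and using \eqref{eq:polylog}, we obtain
\begin{equation}\label{eq:shift}
\E|\Lambda(\G'+b)-\Lambda(\G')|\le\ell^C(\|b\|+n^{-1}).
\end{equation}

Let $b_+$ and $b_-$ be centered Gaussian elements of $\mathcal E$, independent of $\G$ and $\G'$, whose covariances are the positive and negative parts of $\Sigma'-\Sigma$. Then $\G+b_+$ and $\G'+b_-$ have the same law, and $\E\|b_\pm\|\le\|\Sigma'-\Sigma\|_1^{1/2}$. Apply \eqref{eq:shift} to $(\G',b)$ and, conditionally on $b_\pm$, to $(\G',b_-)$ and $(\G,b_+)$. The triangle inequality gives the result.
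\end{proof}

\subsection*{B.3 An invariance principle}

The next lemma is a form of the strong anticoncentration inequality of Kane (2011); see also O'Donnell et al.\ (2021). We include the short proof.

\begin{lem}\label{lem:tube}
If $p$ is a nonzero polynomial of degree at most $q$ on $\R^k$ and $N$ is standard normal in $\R^k$, then $\Prob[\operatorname{dist}(N,\{p=0\})\le\epsilon]\le4k^{3/2}q^3\epsilon$.
\end{lem}

\begin{proof}
Let $a=1/(2k^{1/2}\epsilon)$. A univariate polynomial $u$ of degree at most $q$ satisfies $|u'|>a|u|$ only within distance $q/a$ of a complex root. By Fubini's theorem, $\Prob[|\partial_iu(N)|>a|u(N)|]\le q^2/a$ for every polynomial $u$ of degree at most $q$ on $\R^k$.

For vector-valued $u$ the bound is at most doubled. Indeed, if $|\partial_iu(N)|>a|u(N)|$, then for an independent standard normal vector $w$ we have $|w^\top\partial_iu(N)|>a|w^\top u(N)|$ with conditional probability at least $1/2$.

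Apply this to the tensors $\nabla^jp$ for $0\le j<q$ and all $i\le k$. Outside an event of probability $2kq^3/a$, we get $|\nabla^jp(N)|\le(k^{1/2}a)^j|p(N)|$ for all $j$, and $p(N)\ne0$. Taylor's formula then gives $|p(N+x)-p(N)|\le(e^{1/2}-1)|p(N)|<|p(N)|$ for $|x|\le\epsilon$.
\end{proof}

\begin{lem}\label{lem:inv}
For every deterministic sequence of scales $t\in(0,\frac12]$, we have $d_\Lambda(\G_n,\G)\to0$. For the conditional law of $\G_n^*$ given the data, $d_\Lambda(\G_n^*,\G)\pto0$.
\end{lem}

\begin{proof}
The second claim follows from Lemma \ref{lem:gauss} and \eqref{eq:trace}. For the first, some linear functionals of $\Pi\xi$ may be dominated by rare events. We remove these events by iterated trimming, an idea of Dunagan and Vempala (2004).

\emph{Step 1: trimming.} Let $\rho=e^{-\ell^3}$. For a measurable set $B$ of values of $Y$, let $\mu_B=\E[\xi\mid B]$, with $\mu_B=0$ if $P(B)=0$. Put
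\[
v_B=\Pi(\xi-\mu_B),\qquad M_B=\rho^2I+\E[v_Bv_B^\top1_B].
\]
Let $B_0$ be the whole space and $B_{j+1}=B_j\cap\{|M_{B_j}^{-1/2}v_{B_j}|\le n^{1/4}\}$. Centering at the mean minimizes a second moment matrix, so $M_{B_{j+1}}\preceq M_{B_j}-\E[v_{B_j}v_{B_j}^\top1_{B_j\setminus B_{j+1}}]$. By concavity of $\ln\det$,
\[
\ln\det M_{B_{j+1}}\le\ln\det M_{B_j}-n^{1/2}P(B_j\setminus B_{j+1}).
\]
Since $\rho^2I\preceq M_{B_j}\preceq CI$, summing over $j$ shows that $B=\bigcap_jB_j$ satisfies $P(B^c)\le\ell^Cn^{-1/2}$. Letting $j\to\infty$ gives $|M_B^{-1/2}v_B|\le n^{1/4}$ on $B$.

\emph{Step 2: conditioning.} With $\xi_i=F(Y_i,\cdot)$, write
\[
\xi_i-f=(\xi_i-\mu_B)1_B(Y_i)+b_i,\qquad b_i=(\mu_B-f)1_B(Y_i)+(\xi_i-f)1_{B^c}(Y_i).
\]
The two terms are centered and uncorrelated. Hence $\|\Sigma-P(B)\Sigma_B\|_1=\E\|b_1\|^2$, where $\Sigma_B$ is the covariance of $\xi$ given $B$. The fourth moment gives $\E\|b_1\|^2\le CP(B^c)^{1/2}\le\ell^Cn^{-1/4}$.

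Condition on the set of indices with $Y_i\in B$, whose size we call $n'$, and on the observations outside $B$. Then $\G_n=\mathbb S+b$. Here $b=n^{-1/2}\sum_ib_i\in\mathcal E$ is fixed, and $\mathbb S$ is a sum of $n'$ IID centered terms with total covariance $\Sigma'=(n'/n)\Sigma_B$. With probability tending to one,
\[
n'\ge n/2,\qquad\|b\|\le n^{-1/10},\qquad\|\Sigma'-\Sigma\|_1\le n^{-1/5}.
\]
All bounds below are uniform on this event. Let $\G'\sim N(0,\Sigma')$. By Lemma \ref{lem:gauss}, $d_\Lambda(\G'+b,\G)\to0$. It thus suffices to show that $d_\Lambda(\mathbb S+b,\G'+b)\to0$.

\emph{Step 3: coupling.} Let $N_0$ be an independent standard normal vector in $\R^k$, and let $M$ be the covariance matrix of $\Pi\G'+\rho N_0$. Then $M\succeq M_B/2$. Put
\[
N=M^{-1/2}(\Pi\G'+\rho N_0),\qquad N'=M^{-1/2}(\Pi\mathbb S+\rho N_0).
\]
The vector $N$ is standard normal. By Step 1, (F4) applies to $M^{-1/2}\Pi\mathbb S$ with $\beta=2^{1/2}n^{1/4}$. We can therefore arrange that $\E|N-N'|^2\le\ell^Cn^{-1/2}$, so that $|N-N'|\le n^{-1/8}$ with probability tending to one.

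Let $u(z)=\tilde\Lambda(\Pi b+M^{1/2}z)$. Apply (P) to the sublevel sets of both coordinates of $u$ at all multiples of $1/\ell$ in $[-2\ell^4,0]$, and multiply the resulting polynomials. The product $p$ has degree at most $\ell^C$. On a ball that misses $\{p=0\}$, each coordinate of $u$ varies by at most $1/\ell$. By Lemma \ref{lem:tube}, the ball of radius $n^{-1/8}$ about $N$ misses $\{p=0\}$ with probability tending to one. Hence $u(N)-u(N')\pto0$.

Deleting $\rho N_0$ changes $u(N)$ and $u(N')$ by at most $C\ell^2e^{2\ell^2}k^{1/2}\rho|N_0|=o_p(1)$. An application of \eqref{eq:polylog} completes the proof.
\end{proof}

\subsection*{B.4 Proofs of the theorems}

\begin{proof}[Proof of Theorem 2]
(a) Fix $l\in[1,\infty)$ and $a>0$, and let
\[
W_n=\{v\in\R^k:|\ln\tilde\Phi(v/n)-\ln(an^{-l})|\le1/k\}.
\]
Fix $h\in\mathcal H$. The errors in \eqref{eq:puiseux} and \eqref{eq:poly} decay at least like a power of $n$, whereas $k$ grows like a power of $\ln n$. So for all large $n$ we have $\Pi h\in W_n$ if and only if $(\lambda(h),A(h))=(l,a)$. For the same reason $e^{3/k}\Pi h\notin W_n$ for all large $n$, whatever $h$ is: when $(\lambda(h),A(h))=(l,a)$, the factor shifts the logarithm by $(3l+o(1))/k$. Therefore
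\[
\Prob[\Pi\G\in W_n]\to\Prob[\lambda=l,\ A=a],\qquad\Prob[e^{3/k}\Pi\G\in W_n]\to0.
\]
The vector $\Pi\G$ is centered Gaussian of rank at most $k$. The Kullback--Leibler divergence between its law and that of $e^{3/k}\Pi\G$ is thus $O(k\cdot k^{-2})$. By Pinsker's inequality, the two limits agree.

(b) Let $\Upsilon_n=\ln A-\lambda\ell/2$, which is $-\infty$ when $\lambda=\infty$. By (a) and dominated convergence,
\begin{equation}\label{eq:anti}
\sup_n\sup_{x\in\R}\Prob[|\Upsilon_n-x|\le\epsilon]\le\sum_{l\in\mathbb Q}\sup_{x\in\R}\Prob[\lambda=l,\ |\ln A-x|\le\epsilon]\to0\qquad\text{as }\epsilon\downarrow0.
\end{equation}
By \eqref{eq:puiseux}, $\ell^{-2}L(\Phi(n^{-1/2}\G))-\max\{\Upsilon_n,-2\ell^2\}\to0$ almost surely. Lemma \ref{lem:inv} with $t=n^{-1/2}$ then shows that the Prokhorov distance between the laws of $\ell^{-2}L(T_n)$ and $\max\{\Upsilon_n,-2\ell^2\}$ tends to zero. For $\rn\le r<1$, the event $T_n\le r$ is the event $\ell^{-2}L(T_n)\le\ln r$, and $\ln r\ge-\ell^2$. So \eqref{eq:anti} gives uniform convergence over these $r$. For $r\ge1$ both distribution functions tend to one. Finally, $H_n^\circ(\rn)\to\pi_0$.

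(c) In the nondegenerate case, Lemma 1 gives $\Phi(t\G)\ge tR_{\Theta_0}(\G)/2>0$ almost surely. In the second case $\partial f(\gamma_0,\delta_0)/\partial\delta=0$. The vector $\partial F(Y,\gamma_0,\delta_0)/\partial\delta$ is then centered with a nonzero covariance, so $\partial\G(\gamma_0,\delta_0)/\partial\delta\ne0$ almost surely. Hence $\delta_0$ does not maximize $(f+t\G)(\gamma_0,\cdot)$ for any $t>0$, and again $\Phi(t\G)>0$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $H_n^*$ be the distribution function of $T_n^*$ given the data. We first show that
\begin{equation}\label{eq:boot}
\sup_{r>0}|H_n^*(r)-H_n^\circ(r)|\pto0.
\end{equation}
Take $t=t_n$ in the definition of $\Lambda$. Every subsequence has a further subsequence along which, almost surely, $d_\Lambda(\G_n^*,\G)\to0$ and $\|\hat\Sigma_n-\Sigma\|_1\to0$, and eventually both \eqref{eq:incl} and $\|\hat f_n-f\|_\infty\le n^{-1/3}$ hold. Fix such a realization of the data. By Strassen's theorem we can couple $\G_n^*$ with $\G$ so that $\Lambda(\G_n^*)-\Lambda(\G)\pto0$. By \eqref{eq:stab},
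\[
y_j=\Phi(jt_n\G_n^*)+O_p(n^{-c}),\qquad j=1,2.
\]
For every fixed $a>0$ we have $n^{-c}=o(\zeta_n)$, $\zeta_n=o(\ell^{-2}t_n^a)$, and $t_n^a=o(\ell^{-2})$.

On $\{\lambda=\infty\}$, outside an event of vanishing probability, the coupling gives $\Phi(t_n\G_n^*)\le2\rn^2$. Hence $y_1\le\zeta_n$ and $T_n^*=0$. On $\{\lambda<\infty\}$, the coupling and \eqref{eq:puiseux} give
\[
\ln y_j=\ln A+\lambda\ln(jt_n)+o_p(\ell^{-2}).
\]
There $\min\{y_1,y_2\}>\zeta_n$ outside an event of vanishing probability, $\lambda^*=\lambda+o_p(\ell^{-2})$, and
\[
\ln T_n^*=\ln y_1-\lambda^*(\ell/2+\ln t_n)=\Upsilon_n+o_p(1).
\]
With \eqref{eq:anti}, this proves \eqref{eq:boot}.

Let $\beta=\max\{1-\alpha,\pi_0\}$ and $\epsilon>0$. The function $H_n^\circ$ is continuous on $(0,\infty)$, and $H_n^\circ(\rn)\to\pi_0$. If $\beta+\epsilon<1$, choose $r_n^+\ge\rn$ with $H_n^\circ(r_n^+)=\beta+\epsilon$, and otherwise let $r_n^+=\infty$. If $\beta-\epsilon>\pi_0$, choose $r_n^-\ge\rn$ with $H_n^\circ(r_n^-)=\beta-\epsilon$, and otherwise let $r_n^-=\rn$. By \eqref{eq:boot}, $r_n^-\le\hat r_n\le r_n^+$ with probability tending to one. By Theorem 2(b), $\liminf H_n(r_n^-)\ge\beta-\epsilon$ and $\limsup H_n(r_n^+)\le\beta+\epsilon$. The $r_n^\pm$ are deterministic and $\epsilon$ is arbitrary, so $\Prob[T_n\le\hat r_n]\to\beta$ and $H_n(\hat r_n)\pto\beta$.
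\end{proof}

\section*{Appendix C: Proof of Theorem 4}

We build a minimax value that has, at infinitely many sample sizes, a kink at an unknown distance of order $n^{-1/2}$ from the true mean.

\emph{Step 1: a function with kinks at many scales.} Let $\tau_k=2^{-k^2}$ for $k\ge1$ and $\sigma=\sum_k\tau_k<1$. For $\omega\in\{0,1\}^{\mathbb N}$ let $\mu(\omega)=\sum_k\omega_k\tau_k$. These points form a null Cantor set in $[0,\sigma]$. Its complement has $2^{k-1}$ gaps of level $k$, each of length $\tau_k-\sum_{j>k}\tau_j$. Split each gap of level $k$ into a left piece of relative length $1-2^{-k}$ and a right piece of relative length $2^{-k}$. Let $\psi$ be the Lipschitz function with $\psi(0)=0$ that has slope $2^{-k}$ on the left pieces and $1-2^{-k}$ on the right pieces. Both $\psi(s)$ and $s-\psi(s)$ are strictly increasing.

Call $\omega$ typical if it has infinitely many zeros and infinitely many ones. Fix a typical $\omega$, and let $\mu=\mu(\omega)$ and $m_k=\sum_{j<k}\omega_j\tau_j$. The interval $[m_k,m_k+\sum_{j\ge k}\tau_j]$ has length $(1+o(1))\tau_k$, and $\psi$ increases on it by $o(\tau_k)$. For large $k$ it is bordered by a right piece on its left and by a left piece on its right. The levels of these pieces are less than $k$ and tend to infinity. So their slopes tend to one and zero, respectively, and their lengths divided by $\tau_k$ tend to infinity. Since $\mu=m_k+(\omega_k+o(1))\tau_k$, we get, locally uniformly in $x$,
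\begin{equation}\label{eq:kink}
\tau_k^{-1}\bigl(\psi(\mu+\tau_kx)-\psi(\mu)\bigr)-\min\{x+\omega_k,0\}\to0.
\end{equation}

\emph{Step 2: a smooth parameterization.} There are $2^k$ pieces of level $k$. Assign to each such piece $I$ an interval $J_I\subset[0,1]$ of length $4^{-k}$, so that the $J_I$ have disjoint interiors and are ordered like the pieces. Their total length is one. Let $\chi$ be a $C^\infty$ function that is zero on $(-\infty,0]$, one on $[1,\infty)$, and strictly increasing in between. Then
\[
s(\gamma)=\sum_I|I|\,\chi\bigl((\gamma-\inf J_I)/|J_I|\bigr)
\]
is an increasing bijection from $[0,1]$ to $[0,\sigma]$. The function $\psi\circ s$ is given by the same series with each term multiplied by the slope of $\psi$ on $I$. Since $\sum_k2^k\tau_k4^{kq}<\infty$ for every $q$, both $s$ and $\psi\circ s$ are $C^\infty$ on $\R$.

\emph{Step 3: the problem.} Let $\Gamma=\{-1\}\cup[0,1]$ and $\Delta=\{0,1\}$. Define
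\[
F(y,-1,\delta)=y_2+y_3,\qquad F(y,\gamma,\delta)=\psi(s(\gamma))+\delta\,(y_1-s(\gamma))+y_3\quad(0\le\gamma\le1).
\]
This extends to a $C^\infty$ function. Under $P_\omega$, let the coordinates of $Y$ be independent with densities $(1+ax/3)/6$ on $[-3,3]$, where $a=\mu$, $\psi(\mu)$, and $0$, respectively. Such a density has mean $a$ and variance $3-a^2$. Let $\mathcal P$ be the set of all $P_\omega$.

For $x\in[0,\sigma]$, the function $s\mapsto\psi(s)+(x-s)_+$ has the unique minimizer $s=x$. Hence $\Theta_0=\{-1,s^{-1}(\mu)\}\times\{0,1\}$. The problem is nondegenerate, and the term $y_3$ ensures that $\operatorname{Var}[F(Y,\theta)]\ge3$. Let $W_1,W_2$ be the centered sample means of the first two coordinates. Whenever $\mu+W_1\in[0,\sigma]$,
\[
T_n=\max\bigl\{|W_1|,\ \max\{W_1,W_2,0\}-\min\{W_2,\ \psi(\mu+W_1)-\psi(\mu)\}\bigr\}.
\]
Let $n_k=\tau_k^{-2}$ and let $\omega$ be typical. By \eqref{eq:kink}, along the $k$ with $\omega_k=i$ the statistic $n_k^{1/2}T_{n_k}$ converges in distribution to
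\[
L_i=\max\bigl\{|Z_1|,\ \max\{Z_1,Z_2,0\}-\min\{Z_1+i,Z_2,0\}\bigr\},\qquad i=0,1.
\]
Here $Z_1$ and $Z_2$ are independent centered normal variables with variances $3-\mu^2$ and $3-\psi(\mu)^2$.

We have $L_1\le L_0=R_{\Theta_0}(\G)$. At $(Z_1,Z_2)=(-z,z)$ with $z>0$, the values are $L_0=2z$ and $L_1=\max\{z,2z-1\}$. Hence $\Prob[L_1<x<L_0]>0$ for every $x>0$, which proves (a).

\emph{Step 4: impossibility.} Let $c_i(\mu)$ be the $1-\alpha$ quantile of $L_i$. The last inequality and the continuity of the law of $L_0$ give $c_1(\mu)<c_0(\mu)$. Both distribution functions are strictly increasing on $[0,\infty)$, so the quantiles are continuous in $\mu\in[0,\sigma]$. Thus $c_0-c_1\ge3\epsilon$ for some $\epsilon>0$.

Suppose $H_n(\hat r_n)\pto1-\alpha$ under every $P_\omega$. Then for typical $\omega$,
\[
p_k(\omega)=\Prob_\omega\bigl[|n_k^{1/2}\hat r_{n_k}-c_{\omega_k}(\mu(\omega))|>\epsilon\bigr]\to0.
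\]
Let $\omega'$ be $\omega$ with its $k$th digit flipped. The means under $P_\omega$ and $P_{\omega'}$ differ by at most $\tau_k$, and the densities are bounded away from zero. The likelihood ratio for $n_k$ observations therefore has second moment at most $(1+C\tau_k^2)^{n_k}\le e^C$. For large $k$, uniformly in $\omega$, the two target quantiles are more than $2\epsilon$ apart. The Cauchy--Schwarz inequality gives
\[
1-p_k(\omega')\le\bigl(e^Cp_k(\omega)\bigr)^{1/2}.
\]
Integrate over IID fair digits $\omega_j$. Almost every $\omega$ is typical, and flipping a digit preserves the measure. By dominated convergence the left side tends to one and the right side to zero. This contradiction proves (b). \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Andrews, D.W.K., Shi, X., 2013. Inference based on conditional moment inequalities. \emph{Econometrica} 81.
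\item Armstrong, T.B., 2015. Asymptotically exact inference in conditional moment inequality models. \emph{J. Econometrics} 186.
\item Basu, S., Pollack, R., Roy, M.-F., 2006. \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer.
\item Bertail, P., Politis, D.N., Romano, J.P., 1999. On subsampling estimators with unknown rate of convergence. \emph{J. Amer. Statist. Assoc.} 94.
\item Biau, G., Cadre, B., Sangnier, M., Tanielian, U., 2020. Some theoretical properties of GANs. \emph{Ann. Statist.} 48.
\item Bierstone, E., Milman, P.D., 1988. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67.
\item Chen, Q., Fang, Z., 2019. Inference on functionals under first order degeneracy. \emph{J. Econometrics} 210.
\item Chen, X., Christensen, T.M., Tamer, E., 2018. Monte Carlo confidence sets for identified sets. \emph{Econometrica} 86.
\item Chernozhukov, V., Hong, H., Tamer, E., 2007. Estimation and confidence regions for parameter sets in econometric models. \emph{Econometrica} 75.
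\item Davydov, Yu.A., Lifshits, M.A., Smorodina, N.V., 1998. \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.
\item van den Dries, L., Miller, C., 1996. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84.
\item Drton, M., 2009. Likelihood ratio tests and singularities. \emph{Ann. Statist.} 37.
\item D\"umbgen, L., 1993. On nondifferentiable functions and the bootstrap. \emph{Probab. Theory Related Fields} 95.
\item Dunagan, J., Vempala, S., 2004. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. System Sci.} 68.
\item Goodfellow, I., et al., 2014. Generative adversarial nets. \emph{Advances in Neural Information Processing Systems} 27.
\item Gunning, R.C., Rossi, H., 1965. \emph{Analytic Functions of Several Complex Variables}. Prentice-Hall.
\item Hansen, P.R., Lunde, A., Nason, J.M., 2011. The model confidence set. \emph{Econometrica} 79.
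\item Hong, H., Li, J., 2018. The numerical delta method. \emph{J. Econometrics} 206.
\item Kane, D.M., 2011. A small PRG for polynomial threshold functions of Gaussians. \emph{Proc. 52nd IEEE Symposium on Foundations of Computer Science}.
\item Loh, I., 2026. Inference under partial identification with minimax test statistics. arXiv:2401.13057, version of November 2026.
\item Meitz, M., 2024. Statistical inference for generative adversarial networks and other minimax problems. \emph{Scand. J. Statist.} 51. Our comments refer to the December 2023 version of arXiv:2104.10601.
\item Meitz, M., Shapiro, A., 2025. Minimax asymptotics. arXiv:2504.11269.
\item O'Donnell, R., Servedio, R.A., Tan, L.-Y., Kane, D., 2021. Fooling Gaussian PTFs via local hyperconcentration. arXiv:2103.07809.
\item Romano, J.P., Shaikh, A.M., 2010. Inference for the identified set in partially identified econometric models. \emph{Econometrica} 78.
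\item Shapiro, A., 1991. Asymptotic analysis of stochastic programs. \emph{Ann. Oper. Res.} 30.
\item Takatsu, K., Kuchibhotla, A.K., 2025. Honest inference for stochastic optimization. arXiv:2501.07772.
\item van der Vaart, A.W., Wellner, J.A., 1996. \emph{Weak Convergence and Empirical Processes}. Springer.
\item Watanabe, S., 2009. \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.
\item Zhai, A., 2018. A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. \emph{Probab. Theory Related Fields} 170.
\end{list}}

\end{document}
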